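\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\keV}{\,{\rm keV}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\thispagestyle{empty}
\hfill Claude. Autonomous unpublished manuscript
\vskip 1.5cm
\begin{center}
{\large\bf The $\rho$-meson leptonic width at the pole,\\
with bounds on the violation of local duality.}
\end{center}
\vskip 1cm
\centerline{\bf Abstract}
\begin{quote}
\small
The leptonic width of the $\rho$-meson is found from sum rules without the
narrow resonance approximation and without a model for the coupling constant
in the infrared. The width is defined by the residue at the complex pole.
Two finite energy sum rules at order $\alpha_s^4$ are combined with one
Euclidean moment known from lattice QCD, and local duality is replaced by
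inequalities. The result is
$\Gamma(\rho\to e^+e^-)=7.14\pm0.25\keV$, or $f_\rho=221\pm4\MeV$, in
agreement with the residue extracted from data. The deficit of earlier
predictions is explained by the finite width of the resonance.
\end{quote}
\vskip 0.5cm

Dispersion sum rules relate integrals of hadronic spectral functions to
quantities computable in QCD \cite{SVZ}. In their local form they are applied
to an interval that contains a single resonance and give its coupling to the
current in terms of its mass \cite{FESR}. The leptonic width of the
$\rho$-meson is the standard test of this method. It was updated in 1997 by
Pivovarov \cite{Piv}, whose prediction remained below the measured value.

The input for such an analysis has changed in three respects since then. The
correlator of vector currents has been computed at order $\alpha_s^4$
\cite{BCK}. The position of the $\rho$ pole has been found from dispersion
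relations for $\pi\pi$ scattering \cite{CGL,GKPR}, and the leptonic width can
be defined by the residue at this pole with no reference to a resonance curve
\cite{HKZ,HRKM}. Finally, the moment of the isovector spectral function that
enters the muon anomaly is known from lattice QCD to better than one percent
\cite{WP}.

Predictions for the width have not improved accordingly. Later sum rule
analyses \cite{BJZ,NS,LXZ} and direct lattice calculations \cite{Sun,Braun}
correspond to $5.5$--$6.3\keV$, while the tabulated value is
$7.04\pm0.06\keV$ \cite{PDG}. These works use a single state or the area
under a peak. Finite width corrections have a long history \cite{GS} and have
been included in sum rules through specific resonance curves \cite{FW}.
Two-pion representations have also been matched to lattice results
\cite{latfit}, and positivity has been combined with finite energy sum rules
to bound the muon anomaly \cite{Steele}. We know of no determination of the
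pole residue from such input in which the effect of the unknown spectrum above
the resonance is bounded.

In this note we give such a determination. All integrals are elementary, and
intermediate numbers are quoted so that the calculation can be repeated by
hand. Dimensionful numbers are in powers of GeV unless a unit is shown.

We work in the isospin limit with the current
$j_\mu=\frac12(\bar u\gamma_\mu u-\bar d\gamma_\mu d)$ and the correlator
\[
i\int\av{Tj_\mu(x)j_\nu(0)}e^{iqx}dx=(q_\mu q_\nu-g_{\mu\nu}q^2)\Pi(q^2).
\]
The spectral density $\rho(s)=8\pi\,{\rm Im}\,\Pi(s)\ge0$ equals one for free
quarks, and the isovector part of the $e^+e^-$ annihilation ratio is
$R=\frac32\rho$. The Adler function is proportional to
$1+a+1.640a^2+6.371a^3+49.08a^4$ for three flavours in the
$\overline{\rm MS}$ scheme \cite{BCK}. Continuation to time-like momenta gives
\begin{align*}
\rho^{PT}(s)={}&1+a+(1.640+2.25L)a^2+(-10.28+11.38L+5.06L^2)a^3\\
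&+(-106.88-46.24L+47.41L^2+11.39L^3)a^4 ,
\end{align*}
where $a=\alpha_s(\mu^2)/\pi$ and $L=\ln(\mu^2/s)$. For $\mu^2=s_0$ the
average of $L^n$ over $(0,s_0)$ with the weight $s^k$ is $n!/(k+1)^n$. The
two lowest finite energy sum rules (FESR) are therefore
\be
\int_0^{s_0}\rho\,ds=s_0(1+\bar a_0),\qquad
\int_0^{s_0}s\rho\,ds=\frac{s_0^2}{2}(1+\bar a_1)-A,
\label{fesr}
\ee
\[
\bar a_0=a+3.89a^2+11.22a^3+10.0a^4,\qquad
\bar a_1=a+2.765a^2-2.06a^3-97.8a^4 .
\]
The constant $A$ is due to the condensates of dimension four. The standard
gluon condensate gives $\frac{\pi^2}{3}\av{\frac{\alpha_s}{\pi}G^2}=0.04$
\cite{SVZ}, and the quark condensate lowers this by $0.006$. We use
$A=0.03\pm0.04$.

In ref.~\cite{Piv} eqs.~(\ref{fesr}) were saturated at $s_0\approx1.3$ by
$F\delta(s-m_\rho^2)$. The corrections $\bar a_{0,1}\approx0.3$ were taken
from an effective charge with an infrared fixed point. This gives
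$F\approx1.6$ and
\be
\Gamma_{ee}=\frac{\alpha^2F}{6\pi m_\rho}\approx6.06\keV ,
\label{old}
\ee
which was raised to $6.37\keV$ by the running of the fine structure constant
$\alpha$. The errors due to the zero width, to the infrared model and to local
duality were not quantified for this prediction. We first remove the zero width
approximation.

Below $s_1=1\GeV^2$ the spectral density is saturated by two pions,
\be
\rho(s)=\tfrac16\sigma^3(s)|F_\pi(s)|^2,\qquad
\sigma(s)=\sqrt{1-s_t/s},\qquad s_t=4m_\pi^2 .
\label{pipi}
\ee
Let $s_\rho=(M-i\Gamma/2)^2=s_R-i\gamma$ be the pole on the second sheet.
In the conventions of ref.~\cite{HKZ} the form factor on the two sheets obeys
\[
F_\pi^{II}(s)\simeq\frac{g_{\rho\pi\pi}}{g_{\rho\gamma}}
\frac{s_\rho}{s_\rho-s},\qquad
F_\pi^{I}(s_\rho)=\frac{-24\pi i}{\sigma^3(s_\rho)\,g_{\rho\pi\pi}g_{\rho\gamma}} .
\]
The continuation of $|F_\pi|^2$ to the lower half-plane is
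$F_\pi^IF_\pi^{II}$. Near the pole, then,
\[
\rho(s)\simeq\frac{iZ}{2\pi(s-s_\rho)},\qquad
Z=\frac{8\pi^2s_\rho}{g_{\rho\gamma}^2},
\]
and the leptonic width is defined by
\be
\Gamma_{ee}=\frac{4\pi\alpha^2M}{3|g_{\rho\gamma}|^2}
=\frac{\alpha^2M|Z|}{6\pi|s_\rho|},\qquad \alpha=1/137.036 .
\label{def}
\ee
For $\Gamma\to0$ one has $Z=F$ and recovers the formula in eq.~(\ref{old}).

We put $m_\pi=135\MeV$, as is done in isospin symmetric lattice QCD, so that
$s_t=0.0729$. The analyses of $\pi\pi$ scattering give
$M=762.4(1.8)\MeV$, $\Gamma=145.2(2.8)\MeV$ \cite{CGL} and
$M=763.7(1.7)\MeV$, $\Gamma=146.4(2.2)\MeV$ \cite{GKPR}. They refer to the
charged pion mass, which matters at the level of $1$--$2\MeV$. We take
\[
M=763\pm2.5\MeV,\qquad \Gamma=147\pm3\MeV,\qquad
s_\rho=0.57677-0.11216\,i .
\]
The phase input of these analyses makes some use of the measured shape of
$F_\pi$. The height of the peak in $e^+e^-$ annihilation, which is the
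quantity to be predicted, is not used below.

The rapid variation of $F_\pi$ is fixed by the P-wave phase $\delta$. With
$k=\sqrt{s-s_t}$, ${\rm Im}\,k>0$ on the first sheet, we introduce the
rational Omn\`es function
\be
\Omega=C\,\frac{b-ik}{(c-ik)(K^2-k^2-i\eta k)} .
\label{omnes}
\ee
It has neither zeros nor poles on the first sheet, and all its parameters are
determined. The position of the pole gives $K^2=|s_\rho-s_t|=0.51620$ and
$\eta=2|{\rm Im}\sqrt{s_\rho-s_t}|=0.15705$. The term linear in $k$ must be
absent from the phase of a P-wave, which requires $1/b-1/c=\eta/K^2$. The
cubic term is $a_1^1k^3/(8m_\pi)$ with the scattering length
$a_1^1=1.95\GeV^{-2}$ \cite{CGL}. This gives $c=0.54$ and $b=0.4638$. The
condition $\Omega=1$ at $s=0$ gives $C=0.69708$.

Two quantities that were not used provide a check. The phase of $\Omega$ at
$\sqrt s=0.8\GeV$ is $109.3^\circ$, to be compared with
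$108.9^\circ\pm2^\circ$ \cite{CGL}. The residue of
$e^{2i\delta}=\Omega(k)/\Omega(-k)$ gives $|g_{\rho\pi\pi}|=5.96$ with the
phase $-3.7^\circ$, to be compared with $6.01(8)$ and
$-5.2^\circ\pm1.1^\circ$ \cite{HRKM}.

By Watson's theorem, and to the accuracy of this phase, $F_\pi/\Omega$ is real
below $s_1$. Hence $G=(F_\pi/\Omega)^2$ has no elastic cut and no $\rho$
pole, and $G(0)=1$ because of the pion charge. Eq.~(\ref{pipi}) becomes
\be
\rho(s)=\rho_0(s)G(s),\qquad
\rho_0(s)=\frac{C^2\sigma^3(s)\,(s+s_b)}{6(s+s_c)(s-s_\rho)(s-s_\rho^*)},
\label{rho0}
\ee
with $s_b=b^2-s_t=0.14221$ and $s_c=c^2-s_t=0.2187$. Taking the residue we
find
\be
Z=\frac{\pi C^2\sigma^3(s_\rho)}{6\gamma}\,
\frac{s_\rho+s_b}{s_\rho+s_c}\,G(s_\rho),\qquad
|Z|=1.692\,|G(s_\rho)|,
\label{Z}
\ee
\be
\Gamma_{ee}=6.207\,|G(s_\rho)|\keV .
\label{gam}
\ee
The function $G$ varies slowly, and such functions are usually approximated by
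a polynomial of low degree (see e.g.~\cite{Stoll}). We write
\be
G(s)=1+s(\lambda+\lambda_1x+\lambda_2x^2),\qquad x=s-s_R .
\label{G}
\ee
The slope $\lambda$ will be found from the sum rules. The coefficients
$\lambda_{1,2}$ are set to zero for now and are restored in the error
estimate.

We need the moments $\av f=\int_{s_t}^{s_1}f\rho_0\,ds$ of rational functions
$f$. After decomposition into partial fractions they reduce to one integral,
which is computed by taking $\sigma$ as the variable:
\[
B(z)=\int_{s_t}^{s_1}\frac{\sigma^3ds}{s-z}
=\ln\frac{1+\sigma_1}{1-\sigma_1}-\frac{2\sigma_1s_t}{z}
+\sigma^3(z)\ln\frac{\sigma(z)-\sigma_1}{\sigma(z)+\sigma_1},
\qquad \sigma_1=\sigma(s_1).
\]
The required values are
\[
B(s_\rho)=0.19093-2.10859\,i,\qquad B(0)=1.44664,\qquad B(-s_c)=0.91225,
\]
\[
B(-0.025)=1.34454,\qquad B(-0.4)=0.71685 .
\]
The expansion at large $z$ gives $\int\sigma^3s^nds=0.66940$, $0.40160$,
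$0.28074$ for $n=0,1,2$. In particular,
\be
\av1=1.3721,\qquad \av s=0.8101,\qquad \av{s^2}=0.5093 .
\label{mom}
\ee

One can now repeat the local duality estimate with the density (\ref{rho0}),
cut off at $s_1$, in place of the $\delta$-function. The left-hand sides of
eqs.~(\ref{fesr}) become $\av G$ and $\av{sG}$. We use
$a(m_\tau^2)=0.100\pm0.003$, which evolves to $a(1.32)=0.134$. The solution is
\be
s_0=1.32,\qquad \lambda=0.32,\qquad \Gamma_{ee}\approx7.4\keV .
\label{pert}
\ee
Thus the finite width alone removes the deficit of eq.~(\ref{old}). The
estimate is not precise, however. It moves by about $0.2\keV$ when $A$ or $a$
is varied within its error or when the $a^4$ terms are dropped, and the error
of duality at so low a value of $s_0$ is unknown.

We therefore use the FESR only at $s_0=s_2\equiv m_\tau^2=3.157$, where they
are well tested in $\tau$ decays \cite{ALEPH}. There $\bar a_0=0.1511$,
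$\bar a_1=0.1158$, and
\be
N=\int_0^{s_2}\rho\,ds=3.634\pm0.10,\qquad
U=\int_0^{s_2}(s_2-s)\rho\,ds=5.942\pm0.15 .
\label{NU}
\ee
The uncertainties in $a$ and $A$ and the last term of the series together
amount to $0.02$ in $N$ and $0.09$ in $U$. We have enlarged the errors to
allow for duality violation at $s_2$ and for other ways of summing the series.

The third sum rule is Euclidean. In the isospin limit the isovector part of
the hadronic contribution to the muon anomaly is $9/10$ of the connected light
quark contribution $a_\mu^{ud}$, so that
\[
\frac{9}{10}a_\mu^{ud}=\frac{\alpha^2m_\mu^2}{6\pi^2}\,W,\qquad
W=\int_{s_t}^\infty w\rho\,ds,\qquad
w(s)=\frac3s\int_0^1\frac{y^2(1-y)\,dy}{m_\mu^2y^2+(1-y)s} .
\]
The lattice average $a_\mu^{ud}=659.5(4.7)\times10^{-10}$ \cite{WP} gives
$W=5.9125\pm0.042$. To keep the integrals elementary we represent the kernel
by the convex function
\be
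w(s)=\frac1s\left(\frac{0.787}{s+0.025}+\frac{0.2036}{s+0.4}\right).
\label{w}
\ee
The values of $s^2w(s)$ compare as follows.
\begin{center}
\begin{tabular}{l|cccccc}
$s$&0.15&0.3&0.6&1&2&3.157\\\hline
exact&0.7301&0.8141&0.8777&0.9124&0.9460&0.9613\\
eq.~(\ref{w})&0.7301&0.8137&0.8777&0.9132&0.9470&0.9615
\end{tabular}
\end{center}
The deviation approaches one percent only at the threshold and at infinity,
which contribute very little to $W$. With this kernel
\[
\av w=4.5407,\qquad \av{sw}=2.1837 .
\]
Above $s_2$ we use $\rho^{PT}$. The weight is close to $1/s^2$ there, the
average of $L^n$ is $(-1)^nn!$, and
\[
Y=\int_{s_2}^\infty w\rho\,ds=0.310\times1.079=0.334\pm0.010 .
\]

There remains the interval $(s_1,s_2)$, which contains the excited states and
many-pion channels. Denote
\[
n=\int_{s_1}^{s_2}\rho\,ds,\qquad
u=\int_{s_1}^{s_2}(s_2-s)\rho\,ds,\qquad
T=\int_{s_1}^{s_2}w\rho\,ds .
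\]
Subtraction of the two-pion part from $N$, $U$ and $W-Y$ brings the three sum
rules to the form
\be
n=2.2620-0.8101\lambda,\quad u=2.4209-2.0480\lambda,\quad
T=1.0378-2.1837\lambda .
\label{nuT}
\ee
No parametrization of $\rho$ in this interval is needed, because $n$ and $u$
restrict $T$. For any non-negative density and any point $s_*$ of the interval
one has
\be
T\ge\big[w(s_*)+w'(s_*)(s_2-s_*)\big]n-w'(s_*)\,u,
\label{tangent}
\ee
\be
T\le w(s_2)\,n+\frac{w(s_1)-w(s_2)}{s_2-s_1}\,u .
\label{chord}
\ee
Indeed, the convex function $w$ lies above its tangent at $s_*$ and below its
chord, and integration with $\rho$ gives the two inequalities.

The second bound becomes much stronger under a mild condition. Let
$h=2u/(s_2-s_1)^2$ be the constant density that has the same moment $u$. We
say that $\rho$ has a {\em single crossing} if there is a point $\bar s$,
$s_1\le\bar s<s_2$, such that $\rho\le h$ on $(s_1,\bar s)$ and $\rho\ge h$ on
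$(\bar s,s_2)$. In this case
\be
T\le w(s_2)\,n+h\int_{s_1}^{s_2}\big[w(s)-w(s_2)\big]ds .
\label{cross}
\ee
To prove this, choose $q$ so that $v(s)=w(s)-w(s_2)-q(s_2-s)$ vanishes at
$\bar s$. The function $v$ is convex and vanishes at $\bar s$ and $s_2$. It is
therefore non-negative on $(s_1,\bar s)$ and non-positive on $(\bar s,s_2)$,
and
\[
\int_{s_1}^{s_2}v(s)\,[\rho(s)-h]\,ds\le0 .
\]
The term proportional to $q$ drops out by the definition of $h$, and what
remains is eq.~(\ref{cross}).

These arguments are classical in the theory of moments \cite{KS}. For given
$n$ and $u$ the bounds cannot be improved. Eq.~(\ref{tangent}) is saturated by
one narrow state at $s_*=s_2-u/n$, eq.~(\ref{chord}) by narrow states at the
two ends, and eq.~(\ref{cross}) by the constant $h$ with a narrow state at
$s_2$.

The single crossing condition is what we retain of local duality in this
interval. For the solution found below $h$ lies between $0.77$ and $0.85$,
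while eq.~(\ref{rho0}) gives $\rho(s_1)\approx0.45$. The condition says only
that once the density has risen to about 80\% of the free quark value it does
not fall below this level again before $s_2$. It holds for the usual continuum
ansatz and for every non-decreasing density. The spectral function measured in
$\tau$ decays has this shape as well \cite{ALEPH}.

With $s_*=2.26$ the bounds (\ref{tangent}), (\ref{chord}) and (\ref{cross})
read
\[
T\ge0.0411\,n+0.1618\,u,\qquad T\le0.0965\,n+0.3787\,u,
\]
\[
T\le0.0965\,n+0.1855\,u .
\]
Substitution of eqs.~(\ref{nuT}) turns them into $\lambda\le0.304$,
$\lambda\ge-0.073$ and $\lambda\ge0.215$ respectively. For the central values
of the input, eq.~(\ref{gam}) now gives
\be
5.95\keV\le\Gamma_{ee}\le7.30\keV
\label{wide}
\ee
for an arbitrary spectrum between $s_1$ and $s_2$, and
\be
6.98\keV\le\Gamma_{ee}\le7.30\keV
\label{narrow}
\ee
for any spectrum with a single crossing.

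Next we estimate how the ends of the interval (\ref{narrow}) move with the
input. The lower end is the solution of
\be
\av{\tilde wG}=W-Y-0.0965\,N-0.1855\,U,
\label{master}
\ee
where $\tilde w(s)=w(s)-0.0965-0.1855(s_2-s)$. Since $\av{\tilde ws}=1.726$, a
change of the right-hand side by $\epsilon$ changes the width by
$2.08\,\epsilon\keV$. The upper end is slightly less sensitive, and we use the
same errors for both. The error of $W$ gives $0.09\keV$, and those of $N$, $U$
and $Y$ together give $0.07\keV$.

For a narrow peak eq.~(\ref{master}) implies
$\Gamma_{ee}\propto1/[M\tilde w(M^2)]$, which varies as $M^{3.8}$. The error
of $M$ thus contributes $0.09\keV$. The total width enters only through the
finite width correction. This correction is about 20\% and $\Gamma$ is known
to 2\%, so we assign $0.03\keV$ to this source. Inelastic channels below $s_1$
add a few times $10^{-3}$ to $\int\rho\,ds$ in a region where
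$\tilde w\approx0.5$ and can be neglected.

To see the dependence on the shape of the resonance we restore $\lambda_{1,2}$
in eq.~(\ref{G}). From $\av{\tilde wsx}=-0.084$ and $\av{\tilde wsx^2}=0.047$
the slope changes by $0.049\lambda_1-0.027\lambda_2$. Putting $x=-i\gamma$ at
the pole we obtain
\[
\delta\Gamma_{ee}=(0.11\,\lambda_1-0.14\,\lambda_2)\keV .
\]
The coefficients are small because the sum rule averages $G$ over the vicinity
of the pole. If the whole slope $\lambda\approx0.26$ came from a term
$s/(m_{\rho'}^2-s)$ with $m_{\rho'}^2=2.1$, one would have $\lambda_1=0.17$
and $\lambda_2=0.11$. We allow $|\lambda_{1,2}|\le0.5$ and add the two effects
linearly, which gives $0.13\keV$. This error also covers the choice of the
background phase in eq.~(\ref{omnes}). For instance, the choice $s_c=1$ halves
the scattering length and doubles the phase of $g_{\rho\pi\pi}$, which is far
more than is allowed, but raises the width by only $0.11\keV$.

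Taking the middle of the interval (\ref{narrow}) we arrive at our main result,
\be
\Gamma(\rho\to e^+e^-)=7.14\pm0.16\pm0.19\keV=7.14\pm0.25\keV .
\label{res}
\ee
Equivalently, $|g_{\rho\gamma}|=4.88\pm0.09$ and
$f_\rho=\sqrt2M/|g_{\rho\gamma}|=221\pm4\MeV$. The first error in
eq.~(\ref{res}) is the full range permitted by the single crossing condition.
The second is the quadratic sum of the other errors. It is an estimate and not
a bound, since it includes the allowances made in eq.~(\ref{NU}) and for
$\lambda_{1,2}$.

The result can be checked in two ways. First, let the density in $(s_1,s_2)$
be a step with free threshold and height. Eqs.~(\ref{nuT}) then give
$\lambda=0.26$ and $\Gamma_{ee}=7.15\keV$, with the threshold at $1.32$ and
the height $1.12$. The threshold agrees with the duality interval in
eq.~(\ref{pert}), which was found without lattice input. The height is close
to the average $1.09$ of $\rho^{PT}$ over the step.

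Second, one can replace the lattice value of $a_\mu^{ud}$ by the values
$635\times10^{-10}$ and $638\times10^{-10}$ obtained in ref.~\cite{Boito} from
two compilations of $e^+e^-$ data. The method must then reproduce the residue
extracted directly from such data, $|g_{\rho\gamma}|=5.01(7)$ \cite{HRKM}, or
$\Gamma_{ee}=6.78\pm0.19\keV$. The dependence on the Euclidean input is
\be
\Gamma_{ee}=\big[7.14+0.0182\,(10^{10}a_\mu^{ud}-659.5)\big]\keV ,
\label{slope}
\ee
which gives $6.69$ and $6.75\keV$. The difference of $1.1$ standard deviations
between eq.~(\ref{res}) and ref.~\cite{HRKM} thus reflects the known
difference between lattice and $e^+e^-$ evaluations of the muon anomaly.
Recent individual lattice results for $10^{10}a_\mu^{ud}$ range from
$655.2(4.5)$ to $675.7(5.5)$ \cite{lat}, which corresponds to
$7.06$--$7.43\keV$. Eq.~(\ref{slope}) can be used when the average changes.

The comparison with other determinations is given in the table. Published
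decay constants are converted by
$\Gamma_{ee}=2\pi\alpha^2f_\rho^2/(3m_\rho)$ with $m_\rho=775\MeV$.
\begin{center}
\begin{tabular}{lll}
Method&Published value&$\Gamma_{ee}$, keV\\\hline
Local duality, fixed $\alpha$ \cite{Piv}&&$6.06$\\
Borel sum rules \cite{BJZ}&$f_\rho=206(7)\MeV$&$6.1\pm0.4$\\
FESR, polynomial kernel \cite{NS}&$g_\rho^2/4\pi=2.49$&$5.5$\\
Inverse problem \cite{LXZ}&$f_\rho=200.9\MeV$&$5.8$\\
Lattice \cite{Sun}&$f_\rho=208.5(5.6)\MeV$&$6.3\pm0.3$\\
Lattice \cite{Braun}&$f_\rho=199(4)\MeV$&$5.7\pm0.2$\\
This work&&$7.14\pm0.25$\\\hline
Data, pole residue \cite{HKZ}&$|g_{\rho\gamma}|=4.9(1)$&$7.09\pm0.29$\\
Data, pole residue, updated \cite{HRKM}&$|g_{\rho\gamma}|=5.01(7)$&$6.78\pm0.19$
\end{tabular}
\end{center}
The relative error of eq.~(\ref{res}) is smaller than those quoted for the
earlier predictions in the table, although it includes the effect of the
finite width. It is still somewhat larger than that of the best extraction
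from data.

The value $7.04\pm0.06\keV$ \cite{PDG} comes from fits of resonance curves and
includes vacuum polarization, so it is a slightly different quantity. The
lepton loops give $\Delta\alpha(M^2)=0.012$ and convert eq.~(\ref{res}) into
$7.31\pm0.26\keV$, one standard deviation higher. The larger value
$\Delta\alpha=0.025$ of ref.~\cite{Piv} includes loops of free light quarks,
which we do not use at this energy.

The improvement over the local duality estimate (\ref{old}) has three sources.
\begin{itemize}
\item The residue is distinguished from the area under the peak. For
$\lambda=0.26$ the area below $1\GeV^2$ is $\av G=1.58$, while $|Z|=1.95$.
The area is close to the value of $F$ in ref.~\cite{Piv}, and if treated as a
residue it gives $f_\rho=\sqrt{\av G}/2\pi=200\MeV$. This accounts for the
clustering of earlier predictions near that number.
\item Perturbation theory is used only at and above the $\tau$ mass. No
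infrared model is needed, and the whole uncertainty of the gluon condensate
changes the width by less than $0.02\keV$.
\item The Euclidean moment supplies the information that was previously taken
from local duality. Every spectrum with a single crossing between $1\GeV^2$
and $m_\tau^2$ gives the same width within $\pm2.3\%$, and the upper limit
holds for an arbitrary spectrum in this interval.
\end{itemize}

Since no shape is assumed above $1\GeV^2$, the method does not predict the
masses of radial excitations. Further Euclidean moments, together with their
correlations, would narrow both intervals (\ref{wide}) and (\ref{narrow}). The
same inequalities apply in other channels with an elastic ground state
resonance, such as that of the $K^*(892)$.

\end{document}
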